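\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frac}{Frac}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Rational points on curves over fields with small Galois group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koenigsmann's conjecture predicts that an infinite field with small absolute Galois group is large. We prove it for the fields that are not formally real and whose maximal everywhere split extension is pro-$p$. We also prove that finite intersections of henselian and real closed fields are large.
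\end{abstract}

\maketitle

\section{Introduction}

A field $K$ is \emph{large} if every integral curve over $K$ with a smooth $K$-point has infinitely many $K$-points \cite{pop96}. A basic problem in field arithmetic is to decide when this is forced by the absolute Galois group $G_K=\Gal(K_s/K)$. Koenigsmann's conjecture says that an infinite field is large if $G_K$ is finitely generated \cite{jk,bf}. We consider its stronger form, in which $G_K$ is only assumed to be \emph{small}, that is, to have finitely many open subgroups of each index. Jarden \cite{jar72} proved the conclusion for the fixed fields of almost all finite tuples of automorphisms over a countable Hilbertian field. Colliot-Th\'el\`ene \cite{ct} and Jarden \cite{jar03} proved it when $G_K$ is a pro-$p$ group. It also holds when $G_K$ forces $K$ to be henselian or real closed, as in \cite{ek,koe}. Related questions are studied in \cite{il,joh}.

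Apart from the probabilistic result, each of these cases involves a single prime, a single valuation or a single ordering. It is natural to ask what happens when $G_K$ is built from many such pieces. Call a field $L$ with $K\subseteq L\subseteq K_s$ a \emph{locality} of $K$ if it is real closed, or henselian for a non-trivial valuation of any rank. In that case call $G_L$ a \emph{local subgroup} of $G_K$. Let $H_K$ be the subgroup generated by all local subgroups; generation is always meant topologically. It is a normal subgroup, and its fixed field is the maximal extension of $K$ in which all non-trivial valuations and all orderings split completely. Our main result is that the conjecture holds for
\begin{itemize}
\item[a)] all fields that are not formally real and for which $G_K/H_K$ is a pro-$p$ group;
\item[b)] all fields for which $G_K=H_K$ and only finitely many of the groups $A_n$, $S_n$ are quotients of $G_K$;
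\item[c)] all fields for which $G_K$ is generated by finitely many local subgroups, for example by finitely many involutions.
\end{itemize}
These are Theorems \ref{thm:small} and \ref{thm:intersection}. Smallness is not needed in c). It is needed in a): the field $\Q(i)$ satisfies $G_K=H_K$ by Chebotarev's theorem, and it is not large by Faltings' theorem. In Theorem \ref{thm:pairs} we also strengthen Pop's theorem on henselian pairs \cite{pop10}.

We do not prove the conjecture in full. In particular, our method says nothing when $G_K\cong\widehat\Z$ and $H_K=1$. It shows that a counterexample which is not formally real must have a finite Galois extension that splits at every non-trivial valuation and whose degree is divisible by two different primes.

\section{Strategy for finding a rational point among the zeros of a function}
\label{sec:strategy}

Let $C$ be an integral curve over $K$ with a smooth point $Q\in C(K)$, and let $X$ be its regular projective model. We have to show that $X(K)$ is infinite. If $f\in K(X)$ has degree $n$, then $G_K$ permutes the zeros of $f$ in $X(K_s)$, of which there are at most $n$, and a fixed point of this action is a rational point. We have no control over the action of the whole group, but we can control that of the local subgroups. Prescribing the zeros of a function locally is the method behind Rumely's local-global principle \cite{mb,gpr}, and using a degree prime to $p$ is the idea of \cite{ct}. Our valuations may be dependent and have arbitrary residue fields, so we cannot approximate functions chosen separately at each place. We use instead a single one-parameter family that works at all places.

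Let $g=\dim H^1(X,\mathcal O_X)$ and $m=2g+1$, and let $z$ be a local parameter at $Q$. By Riemann--Roch, for each $j\geq m$ there is a function $h_j$ with pole divisor $jQ$. We scale it so that $z^jh_j$ takes the value $1$ at $Q$.

\begin{definition}
A \emph{polynomial with gap $m$} is a polynomial of the form
$$F(y)=y^n+b_my^{n-m}+b_{m+1}y^{n-m-1}+\dots+b_n,\qquad n\geq m,\quad b_n\neq0.$$
\end{definition}

To such an $F\in K[y]$ and to $\epsilon\in K^*$ we attach the function
\begin{equation}\label{eq:f}
f_\epsilon=1+\sum_{j=m}^n b_j\epsilon^jh_j .
\end{equation}
Its pole divisor is $nQ$, so it has degree $n$. Near $Q$, in the coordinate $y=z/\epsilon$, it tends to $F(y)/y^n$ as $\epsilon\to0$. Hence each simple root of $F$ in $K$ should give a zero of $f_\epsilon$ over every locality in which $\epsilon$ is small. If $F$ splits completely, the corresponding local subgroups act trivially on the zeros. Over a formally real field this cannot be arranged, but we can still ensure that each of them moves at most $m$ zeros, however large $n$ is.

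\begin{remark}\label{rem:new}
Let $P\neq Q$ be a point of $X$ over an extension of $K$. Then $f_\epsilon(P)$ is a polynomial in $\epsilon$ with constant term $1$. So $P$ is a zero of $f_\epsilon$ for only finitely many $\epsilon$.
\end{remark}

\section{Previously known results}

We first state the results closest to ours. They are not used in the proofs.

\begin{theorem}\label{thm:known}
The following fields are large.
\begin{itemize}
\item[a)] \cite{ct,jar03} A field whose absolute Galois group is a pro-$p$ group.
\item[b)] \cite{mb,gpr,pop96} The maximal extension of a field that splits completely at finitely many given places with locally compact completions.
\item[c)] \cite{pop10} The fraction field of a domain that is henselian with respect to a non-zero ideal.
\end{itemize}
\end{theorem}

Algebraic extensions of large fields are large. So part b) already gives Theorem \ref{thm:intersection} for algebraic extensions of global fields. Fields with finitely many independent valuations and orderings, and intersections of randomly chosen conjugates of their localities, are studied in \cite{hp,ers,jr}. We assume neither independence nor randomness.

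We now list the results that we use. A locality $L$ carries the topology of its valuation or ordering. Since $L/K$ is algebraic, it induces on $K$ the topology of the restricted valuation or ordering, which is Hausdorff and not discrete.

\begin{theorem}[{\cite[\S4 and \S7]{pz}}]\label{thm:topology}\hfill
\begin{itemize}
\item[a)] Let $\tau_1,\dots,\tau_r$ be distinct topologies on $K$, each given by a non-trivial valuation or an ordering. If $W_i$ is a non-empty $\tau_i$-open set for each $i$, then $W_1\cap\dots\cap W_r\neq\emptyset$.
\item[b)] Let $L$ be real closed, or henselian for a non-trivial valuation. If $\pi:T\to\A^1_L$ is \'etale, then $\pi(T(L))$ is open in $L$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:powers}
Let $j\geq2$.
\begin{itemize}
\item[a)] \cite{joly} In a field that is not formally real, $-1$ is a sum of $j$-th powers.
\item[b)] \cite[Chapter 2]{vau} Let $N>2^j$, and let $r_N(k)$ be the number of ways to write $k$ as a sum of $N$ $j$-th powers of positive integers. Then $r_N(k)\ll k^{N/j-1}$ for all $k\geq1$, and $r_N(k)\gg k^{N/j-1}$ for all large $k$.
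\end{itemize}
\end{theorem}

\begin{theorem}[Jordan, {\cite[\S3.3]{dm}}]\label{thm:jordan}
For each $m$ there is a number $J(m)$ with the following property. A primitive permutation group of degree $b>J(m)$ that has a non-trivial element moving at most $m$ points is $A_b$ or $S_b$.
\end{theorem}

Finally, let $(A,I)$ be a henselian pair \cite[Tag 09XD]{stacks}. Then $I$ lies in the Jacobson radical of $A$. Every $A$-algebra map from an \'etale $A$-algebra to $A/I$ lifts to $A$. The pair $(A,I')$ is henselian for every ideal $I'\subseteq I$, and so is $(A',IA')$ for every finite $A$-algebra $A'$.

\section{Fields with small absolute Galois group}

The aim of this section is the following theorem.

\begin{theorem}\label{thm:small}
Let $K$ be an infinite field such that $G_K$ is small. Then $K$ is large in each of the following cases.
\begin{itemize}
\item[a)] $K$ is not formally real, and $G_K/H_K$ is a pro-$p$ group for some prime $p$.
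\item[b)] $G_K=H_K$, and only finitely many of the groups $A_b$, $S_b$ are continuous quotients of $G_K$.
\end{itemize}
\end{theorem}

We keep the notation $X$, $Q$, $m$, $z$, $h_j$ of Section \ref{sec:strategy}. The first step makes the limit $\epsilon\to0$ precise, without reference to a topology.

\begin{proposition}\label{prop:etale}
Let $F\in K[y]$ be a polynomial with gap $m$ that has $s\geq1$ simple roots in $K$. There are an \'etale morphism $\pi:T\to\A^1_K$ and a point of $T(K)$ above $0$ with the following property. For every field extension $L/K$ and every $\epsilon\in K^*\cap\pi(T(L))$, the function $f_\epsilon$ has at least $s$ distinct zeros in $X(L)$.
\end{proposition}

\begin{proof}
Choose an open neighbourhood $U$ of $Q$ such that $z:U\to\A^1$ is an \'etale morphism with $z^{-1}(0)=\{Q\}$. The functions $u_j=z^jh_j$ are regular on $U$, and $u_j(Q)=1$. Put
$$W=\{(\epsilon,y,P)\in\A^1\times\Gm\times U : z(P)=\epsilon y\}.$$
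The projection $W\to\A^1\times\Gm$ is a base change of $z$, so it is \'etale. Hence $W$ is smooth of relative dimension one over the $\epsilon$-line, and its fibre over $0$ is $\Gm\times\{Q\}$. Consider the regular function
$$\Phi=y^n+\sum_{j=m}^nb_ju_j(P)y^{n-j}$$
on $W$. On the fibre over $0$ it equals $F(y)$. Where $\epsilon\neq0$ we have $P\neq Q$ and $u_j(P)=\epsilon^jy^jh_j(P)$, so there $\Phi=y^nf_\epsilon(P)$.

Let $Z$ be the open part of the scheme $\Phi=0$ on which the projection to the $\epsilon$-line is \'etale. Let $a_1,\dots,a_s\in K$ be distinct simple roots of $F$. They are non-zero because $b_n\neq0$. By the Jacobian criterion, the points $(0,a_i,Q)$ lie on $Z$.

Let $T$ be the open subset of the $s$-fold fibre power of $Z$ over the $\epsilon$-line on which the coordinates $y_1,\dots,y_s$ are distinct. It is \'etale over $\A^1$, and the points $(0,a_i,Q)$ define a $K$-point of $T$ above $0$. An $L$-point of $T$ above $\epsilon\neq0$ gives zeros $P_1,\dots,P_s\in X(L)$ of $f_\epsilon$. They are distinct because the values $z(P_i)=\epsilon y_i$ are distinct.
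\end{proof}

\begin{corollary}\label{cor:local}
Let $F$ be as in Proposition \ref{prop:etale}, of degree $n$, and let $D_1,\dots,D_r$ be local subgroups of $G_K$, with $r\geq1$. Suppose that $X(K)$ is finite. Then $G_K$ acts continuously and without fixed points on a set $\Sigma$ such that $s\leq|\Sigma|\leq n$ and each $D_i$ fixes at least $s$ elements of $\Sigma$.
\end{corollary}

\begin{proof}
Let $L_i$ be the fixed field of $D_i$. By Theorem \ref{thm:topology} b), the set $W_i=K\cap\pi(T(L_i))$ is an open neighbourhood of $0$ for the topology induced by $L_i$. We claim that $\bigcap_i W_i$ is infinite. To see this, first intersect those $W_i$ that belong to the same topology. The resulting sets stay open and non-empty when any given finite set is removed from them, so the claim follows from Theorem \ref{thm:topology} a).

By Remark \ref{rem:new} we can therefore choose a non-zero $\epsilon\in\bigcap_iW_i$ such that $f_\epsilon$ has no zero in $X(K)$. Let $\Sigma$ be the set of zeros of $f_\epsilon$ in $X(K_s)$. It has at most $n$ elements, none of them is fixed by $G_K$, and at least $s$ of them lie in $X(L_i)$ for each $i$.
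\end{proof}

Smallness enters only through the next lemma.

\begin{lemma}\label{lem:finite}
Suppose that $G_K$ is small and that $K$ has a locality. For every $n$ there are local subgroups $D_1,\dots,D_r$, with $r\geq1$, whose images generate the image of $H_K$ in every continuous permutation representation of $G_K$ of degree at most $n$.
\end{lemma}

\begin{proof}
The intersection $V$ of all open subgroups of index at most $n$ is an open normal subgroup, and all these representations factor through $G_K/V$. The image of $H_K$ in this finite group is generated by the images of finitely many local subgroups.
\end{proof}

\begin{lemma}\label{lem:support}
Let $b_0\geq\max(J(m),1)$. Let $G$ be a transitive permutation group of degree $N>mb_0$ that is generated by elements moving at most $m$ points. Then $G$ has a quotient $A_b$ or $S_b$ with $b>b_0$.
\end{lemma}

\begin{proof}
Choose a system of $b\geq2$ blocks, possibly of size one, on which $G$ acts primitively. One of the generators acts non-trivially on the set of blocks. It moves every point of some block, so $N/b\leq m$ and hence $b>b_0$. It also moves at most $m$ blocks, so Theorem \ref{thm:jordan} applies to the action on the blocks.
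\end{proof}

The polynomials needed in the following proof are constructed in Section \ref{sec:gap}.

\begin{proof}[Proof of Theorem \ref{thm:small}]
An infinite algebraic extension of a finite field is large by the Weil bounds. Every other infinite field has a non-trivial valuation, so we may assume that $K$ has a locality. Suppose that $K$ is not large, and choose $X$ and $Q$ with $X(K)$ finite.

a) By Proposition \ref{prop:split} there is a polynomial $F\in K[y]$ with gap $m$, of degree $n$ prime to $p$, that has $n$ distinct roots in $K$. Take $D_1,\dots,D_r$ from Lemma \ref{lem:finite} for this $n$, and apply Corollary \ref{cor:local} with $s=n$. Then $|\Sigma|=n$, and every $D_i$ acts trivially on $\Sigma$. So $H_K$ acts trivially, and $G_K$ acts through a $p$-group. As $p\nmid n$, there is a fixed point, which is a contradiction.

b) Choose an integer $b_0\geq\max(J(m),1)$ such that $G_K$ has no continuous quotient $A_b$ or $S_b$ with $b>b_0$, and put $B=mb_0$. We use Lemma \ref{lem:finite} twice. First let $D_1,\dots,D_r$ be the subgroups it gives for the degree $B$. Put $s=rmB+1$ and $n=s+m$. Then let $D_{r+1},\dots,D_{r'}$ be the subgroups it gives for the degree $n$.

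By Lemma \ref{lem:almost} there is a polynomial of degree $n$ with gap $m$ that has $s$ simple roots in $K$. Apply Corollary \ref{cor:local} to it and to $D_1,\dots,D_{r'}$. Each $D_i$ fixes all but at most $m$ points of $\Sigma$. Since $G_K=H_K$, the images of these groups generate the image of $G_K$. By Lemma \ref{lem:support}, every orbit in $\Sigma$ therefore has at most $B$ elements.

It follows that the image of $G_K$ in the permutation group of each orbit is already generated by $D_1,\dots,D_r$. No orbit is a single point, so each orbit contains a point moved by one of $D_1,\dots,D_r$. There are at most $rm$ such points. Hence $s\leq|\Sigma|\leq rmB$, contrary to the choice of $s$.
\end{proof}

\section{Explicit polynomials with a gap}
\label{sec:gap}

\subsection{Polynomials that almost split}

\begin{lemma}\label{lem:almost}
Let $K$ be an infinite field and let $m,s\geq1$. There is a polynomial in $K[y]$ of degree $s+m$, with gap $m$, that has $s$ simple roots in $K$.
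\end{lemma}

\begin{proof}
Choose distinct $a_1,\dots,a_s\in K^*$ and put $G=\prod_i(y-a_i)$. Write $y^{s+m}=GH+R$ with $\deg R<s$. Choose $c\in K$ such that $H+c$ vanishes at none of $0,a_1,\dots,a_s$. Then $F=G\cdot(H+c)=y^{s+m}+cG-R$ has the required properties.
\end{proof}

\subsection{Polynomials that split completely}

\begin{proposition}\label{prop:split}
Let $K$ be an infinite field that is not formally real, let $m\geq1$, and let $p$ be a prime. There is a finite set $A\subset K^*$, of cardinality prime to $p$, such that $\prod_{a\in A}(y-a)$ has gap $m$.
\end{proposition}

In characteristic zero this is a form of the Prouhet--Tarry--Escott problem, and as usual we make the power sums vanish one at a time. The following lemma keeps the elements distinct.

\begin{lemma}\label{lem:waring}
Let $j\geq1$ and $N\geq2^j+3$, and let $E\subset\Q$ be finite. There are positive rational numbers $x_1,\dots,x_N$ with $\sum_ix_i^j=1$ such that no $x_i$, and no quotient $x_i/x_k$ with $i\neq k$, lies in $E$.
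\end{lemma}

\begin{proof}
The estimates of Theorem \ref{thm:powers} b) also hold for $j=1$, where $r_N(k)=\binom{k-1}{N-1}$. So for a large integer $B$, the equation $\sum_iy_i^j=B^j$ has $\gg B^{N-j}$ solutions in positive integers.

Fix $i\neq k$ and $e\in E$. There are $O(B)$ pairs $(y_i,y_k)\in[1,B]^2$ of integers with $y_i=eB$ or $y_i=ey_k$. Since $N-2>2^j$, each pair extends to $O(B^{N-2-j})$ solutions. These conditions thus exclude only $O(B^{N-1-j})$ solutions in total. Take any other solution and put $x_i=y_i/B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:split}]
Suppose first that $K$ has characteristic $\ell>0$. Since $K$ is infinite, it contains a finite $\F_\ell$-subspace $V$ whose order $q$ satisfies $q-q/\ell\geq m$. The polynomial $F_V=\prod_{a\in V}(y-a)$ is additive, so $\deg(F_V-y^q)\leq q/\ell$. If $p=\ell$, take $A=V\setminus\{0\}$, which gives the polynomial $F_V/y$. If $p\neq\ell$, take $A=c+V$ with $c\notin V$, which gives $F_V-F_V(c)$.

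Now suppose that $K$ has characteristic zero, and write $S_j(A)=\sum_{a\in A}a^j$. By Newton's identities it is enough to achieve $S_j(A)=0$ for $1\leq j<m$. We start with $A=\{1\}$ and argue by induction. Assume that $|A|$ is prime to $p$ and that $S_i(A)=0$ for $1\leq i<j$. Let $\Delta=\{a/a':a,a'\in A\}$. This set contains $1$ and is closed under inversion.

There are $c_1,\dots,c_k\in K^*$, with $k\geq2$, such that $\sum_tc_t^j=0$. This is clear for $j=1$, and otherwise it follows from Theorem \ref{thm:powers} a). Choose integers $N_t\geq2^j+3$ whose sum is prime to $p$. For $t=1,\dots,k$ in turn, apply Lemma \ref{lem:waring} with $N=N_t$ and
$$E=\Q\cap\Big(\Delta\cup\bigcup_{u<t}c_t^{-1}\Delta\Lambda_u\Big),$$
and put $\Lambda_t=\{c_tx_1,\dots,c_tx_{N_t}\}$. By the choice of $E$, the union $\Lambda$ of the sets $\Lambda_t$ has $\sum_tN_t$ elements, and no quotient of two distinct elements of $\Lambda$ lies in $\Delta$. Moreover $S_j(\Lambda)=\sum_tc_t^j=0$.

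The products $\lambda a$ with $\lambda\in\Lambda$ and $a\in A$ are therefore distinct. So $|\Lambda A|=|\Lambda||A|$ is prime to $p$, and $S_i(\Lambda A)=S_i(\Lambda)S_i(A)=0$ for $1\leq i\leq j$. Replacing $A$ by $\Lambda A$ completes the induction step.
\end{proof}

\begin{remark}
For $m\geq3$ the conclusion of Proposition \ref{prop:split} implies $\sum_{a\in A}a^2=0$. So it fails over every formally real field.
\end{remark}

\section{Finite intersections and totally split extensions}

In this section $G_K$ is not assumed to be small.

\begin{theorem}\label{thm:intersection}
Let $L_1,\dots,L_r$ be subfields of a common field, with $r\geq1$, and let $K=L_1\cap\dots\cap L_r$. Suppose that each $L_i$ is real closed, or henselian for a valuation that is non-trivial on $K$. Then $K$ is large.
\end{theorem}

\begin{proof}
The relative separable closure of $K$ in $L_i$ is again real closed or henselian. So we may assume that the $L_i$ are localities of $K$. Then $K$ is infinite, and the groups $D_i=G_{L_i}$ generate $G_K$.

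Suppose that $X(K)$ is finite for some $X$ and $Q$ as in Section \ref{sec:strategy}. Apply Lemma \ref{lem:almost} and Corollary \ref{cor:local} with $s=rm+1$. The set $\Sigma$ has more than $rm$ elements, and each $D_i$ fixes all but at most $m$ of them. So some element is fixed by every $D_i$, hence by $G_K$. This is a contradiction.
\end{proof}

This gives a criterion that depends only on the abstract profinite group $G_K$.

\begin{corollary}
Suppose that $G_K$ is generated by closed subgroups $D_1,\dots,D_r$, with $r\geq1$. Suppose that each $D_i$ is isomorphic to $\Z/2\Z$, to $\Z_\ell\times\Z_\ell$ with $\ell$ an odd prime, or to the absolute Galois group of a finite extension of $\Q_\ell$. The prime $\ell$ may depend on $i$. Then $K$ is large.
\end{corollary}

\begin{proof}
In the first case the fixed field of $D_i$ is real closed by the Artin--Schreier theorem. In the second and third cases it has a non-trivial henselian valuation, by \cite{ek} and \cite{koe} respectively. So Theorem \ref{thm:intersection} applies.
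\end{proof}

For fields that are not formally real, the last theorem combines the features of the three parts of Theorem \ref{thm:known}.

\begin{theorem}\label{thm:pairs}
Let $R$ be a domain with fraction field $K$, and let $0\neq t\in R$. Let $(R_i)_{i\in I}$ be a non-empty family of domains containing $R$ such that each pair $(R_i,tR_i)$ is henselian. Let $N\subseteq K_s$ be the compositum of all finite Galois extensions of $K$ that embed over $K$ into every field $L_i=\Frac R_i$. Let $K\subseteq M\subseteq N$ be a field that is not formally real and for which $\Gal(N/M)$ is a pro-$p$ group. Then $M$ is large.
\end{theorem}

We need a uniform version of Theorem \ref{thm:topology} b). It rests on the rescaling argument of \cite{pop10}.

\begin{lemma}\label{lem:uniform}
Let $R$ be a domain with fraction field $K$, and let $0\neq t\in R$. Let $\pi:T\to\A^1_K$ be \'etale, with a $K$-point above $0$. There is a non-zero $c\in R$ such that $cR\subseteq\pi(T(\Frac A))$ for every domain $A\supseteq R$ for which $(A,tA)$ is henselian.
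\end{lemma}

\begin{proof}
By the local structure of \'etale morphisms, we may assume that $T$ is given by $\Psi=0$, $\Theta\neq0$ with $\Psi,\Theta\in K[\epsilon,w]$, where
$$\Psi(0,0)=0,\qquad \frac{\partial\Psi}{\partial w}(0,0)=1,\qquad\Theta(0,0)=1.$$
Let $b\in R\setminus\{0\}$ be a common denominator of the coefficients of $\Psi$ and $\Theta$. Put $d=tb$ and $c=d^2$. For $e\in R$, the polynomial $\psi(u)=d^{-1}\Psi(d^2e,du)$ lies in $u+tR[u]$. So the \'etale $A$-algebra $A[u,1/\psi']/(\psi)$ maps to $A/tA$ by $u\mapsto0$. Lifting this map gives a root $u\in A$ of $\psi$. The value $\Theta(d^2e,du)$ lies in $1+tA$, so it is non-zero. Hence $(ce,du)\in T(\Frac A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
The element $t$ is not a unit in any $R_i$. So $R$ is not a field, and in particular it is infinite. An integral curve over $M$ with a smooth $M$-point descends, together with this point, to a finite extension $K'\subseteq M$ of $K$. After enlarging $K'$ we may assume that it is not formally real. Let $X$, $Q$ and $m$ be as in Section \ref{sec:strategy}, over the field $K'$. We must show that $X(M)$ is infinite.

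Take $F\in K'[y]$ from Proposition \ref{prop:split}, of degree $n$ prime to $p$. Take $\pi:T\to\A^1_{K'}$ from Proposition \ref{prop:etale}, with $s=n$. Write $K'=K(\theta)$ with $\theta$ integral over $R$, and let $c$ be given by Lemma \ref{lem:uniform} for the ring $R[\theta]$. Fix a non-zero $\epsilon\in cR[\theta]$, and let $Y$ be the zero scheme of $f_\epsilon$. It is finite of degree $n$ over $K'$.

Let $i\in I$, and let $\iota:K'\to L_i$ be a $K$-embedding. The ring $A=R_i[\iota\theta]$ is finite over $R_i$, so $(A,tA)$ is henselian. By Lemma \ref{lem:uniform} and Proposition \ref{prop:etale}, the scheme $Y\times_{K',\iota}L_i$ has $n$ distinct rational points, so it consists of these points. Since $K'\subseteq N$, we have $K'\otimes_KL_i=\prod_\iota L_i$. Hence $Y\times_KL_i$ is a disjoint union of rational points for every $i$. It follows that $Y$ is \'etale over $K$ and that its splitting field over $K$ is contained in $N$.

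Thus $f_\epsilon$ has exactly $n$ zeros in $X(N)$. The pro-$p$ group $\Gal(N/M)$ permutes them and so fixes one of them, which is a point of $X(M)$. There are infinitely many choices of $\epsilon$, so $X(M)$ is infinite by Remark \ref{rem:new}.
\end{proof}

\begin{example}
Let $t\in\C[x_1,\dots,x_d]$ be non-constant, and let the $R_i$ be the rings of holomorphic germs at the points of the hypersurface $t=0$. Taking $M=N$, we find that the algebraic functions all of whose branches are meromorphic near every point of this hypersurface form a large field.
\end{example}

\end{document}
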